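\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=33mm]{geometry}

\theoremstyle{plain}
\newtheorem{Main}{Theorem}
\newtheorem{Lem}{Lemma}[subsection]
\theoremstyle{definition}
\newtheorem*{Def}{Definition}
\newtheorem*{Conve}{Convention}
\theoremstyle{remark}
\newtheorem*{Remrk}{Remark}

\newcommand{\gr}{\operatorname{gr}}

\begin{document}

\title{On isoperimetric profiles of subdomains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
D'Adderio proved that the isoperimetric profile of a domain dominates
that of each right Ore subdomain, and deduced that amenability passes
to subdomains in the absence of free subalgebras. We give a short
proof of these results using one generic linear functional.
\end{abstract}

\maketitle

\section*{Introduction}

Gromov \cite{gromov} carried the isoperimetric profile over from groups
to algebras by replacing cardinality with dimension. We write $|W|$ for
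the dimension of a vector space $W$ over the base field $K$.

\begin{Def}
A \textit{subframe} of an infinite dimensional algebra $A$ is a finite
dimensional subspace $V$ with $1\in V$. The \textit{isoperimetric
profile of $A$ with respect to $V$} is
$$
I_*(n;A,V):=\min\{\,|VW|-|W| \;:\; W\subset A,\ |W|=n\,\}.
$$
\end{Def}

If $A$ is finitely generated, all generating subframes give the same
asymptotic class $I_*(A)$. This invariant was studied systematically by
D'Adderio \cite{dadderio}, in characteristic zero. The central result
of that paper compares a domain with its subdomains
\cite[Theorems 0.0.3 and 2.4.5, Corollary 2.4.6]{dadderio}. We prove it
in the following form, over any field.

\begin{Main}\label{monotone}
Let $B\subset A$ be domains, with $B$ right Ore.
\begin{itemize}
\item[(i)] If $A$ is right Ore, then $I_*(n;B,V)=I_*(n;A,V)$ for every
$n$ and every subframe $V$ of $B$.
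\item[(ii)] If $A$ and $B$ have isoperimetric profiles, for instance if
they are finitely generated, then $I_*(B)\preceq I_*(A)$.
\end{itemize}
\end{Main}

Some condition on $B$ is needed: the division algebra of fractions of
the Weyl algebra is amenable \cite{elek}, yet it has a free subalgebra
of rank $2$ \cite{makar}. The companion result
\cite[Theorem 0.0.4 and Corollary 2.4.7]{dadderio} says that there is
no other obstruction.

\begin{Main}\label{amenable}
A subdomain of an amenable domain $A$ is amenable if and only if it is
right Ore. Moreover, for such an $A$ the following are equivalent:
\begin{itemize}
\item[(a)] $A$ has no noncommutative free subalgebra;
\item[(b)] $I_*(B,V)\preceq I_*(A,V)$ for every subdomain $B$ and every
subframe $V$ of $B$;
\item[(c)] every subdomain of $A$ is amenable.
\end{itemize}
\end{Main}

After passing to fractions, the problem concerns division algebras
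$D\subset E$. A subspace $W$ of $E$ has to be replaced by a subspace of
$D$ with the same dimension and no larger boundary. The earlier
arguments cut $W$ into pieces along a $D$-basis of $E$, as in Zhang
\cite[Theorem 2.4]{zhang} and Elek \cite[Proposition 3.1]{elek}. This
is enough to transfer amenability, but to compare profiles one must
put the pieces back together inside $D$. For this purpose
\cite[Section 2.3]{dadderio} proves that the profile of $D$ is
subadditive. That proof uses a determinant argument of Zelmanov to
reduce to algebraic algebras of bounded degree, and then Jacobson's
theorem \cite{jacobson} that these are locally finite. We know of no
other proof of Theorem \ref{monotone} in the literature.

Our observation is that $W$ need not be cut at all. A generic
$D$-linear functional $E\to D$ is injective on $W$, and so it cannot
enlarge the boundary. Thus the decomposition, subadditivity, and the
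results of Zelmanov and Jacobson all drop out of the proof of Theorem
\ref{monotone}. The only results we use without proof are the basic
properties of Ore fractions.

The linear algebra behind the word ``generic'' is classical, and we
prove what we need in a few lines (Lemma \ref{generic}). It is a form
of Amitsur's lemma on locally linearly dependent operators
\cite{amitsur} (see also \cite{bresar}), and the device of perturbing
a map of maximal rank goes back at least to Flanders \cite{flanders}.
Such operators also appear in Bachner's work \cite{bachner} on linear
sofic representations of amenable domains.

The same lemma gives subadditivity directly, and in greater generality.

\begin{Main}\label{subadditive}
Suppose that $A$ has no nonzero finite dimensional right ideal, as is
the case for infinite dimensional domains and prime algebras. Then for
every subframe $V$ and all $m,n$,
$$
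I_*(m+n;A,V)\leq I_*(m;A,V)+I_*(n;A,V).
$$
\end{Main}

This extends \cite[Theorem 2.3.5]{dadderio}, which treats domains.
For arbitrary algebras subadditivity fails, even asymptotically, by an
example of Bell and Greenfeld \cite[Example 3.5]{bell}.

There are two sections:
\begin{itemize}
\item The first fixes the terminology and recalls, with proofs, two
known facts about domains which are not Ore.
\item The second proves the lemma and the three theorems. It ends with
the known short proofs of the two remaining structural theorems in the
introduction of \cite{dadderio}. We do not revisit the computations of
examples in that paper.
\end{itemize}

\section{Definitions and basic properties}

\subsection{The isoperimetric profile}

We keep the notation of \cite{dadderio}.

\begin{Conve}
Algebras and subdomains are associative, unital and infinite
dimensional over $K$, and subspaces are finite dimensional
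$K$-subspaces, unless we say otherwise.
\end{Conve}

The \textit{boundary} of a subspace $W$ with respect to a subframe $V$
is $\partial_V(W):=VW/W$. We write $I_*(A,V)$ for the function
$x\mapsto I_*(\lfloor x\rfloor;A,V)$ on the positive reals. We write
$f\preceq g$ if there are $C_1,C_2>0$ with $C_2f(x)\leq g(C_1x)$ for
all $x>0$, and $f\sim g$ if $f\preceq g\preceq f$.

\begin{Def}
A subframe $V$ \textit{measures} the profile of $A$ if
$I_*(A,U)\preceq I_*(A,V)$ for all subframes $U$. When such a $V$
exists, $A$ \textit{has an isoperimetric profile}, namely the class
$I_*(A)$ of $I_*(A,V)$.
\end{Def}

A subframe $V$ which generates $A$ measures its profile. Indeed, any
subframe $U$ lies in some $V^k$. If $VW=W\oplus Z$, then
$V^kW=W+V^{k-1}Z$ by induction, and so
$|\partial_U(W)|\leq |V^{k-1}|\,|\partial_V(W)|$.

\subsection{Amenability and the Ore condition}

\begin{Def}
An algebra $A$ is \textit{amenable} if for every subframe $V$ and every
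$\epsilon>0$ some subspace $W\neq 0$ satisfies
$|\partial_V(W)|\leq\epsilon|W|$. Equivalently,
$\inf_{n\geq 1}I_*(n;A,V)/n=0$ for every $V$.
\end{Def}

\begin{Remrk}
In a domain one may also require $1\in W$, as in \cite{dadderio}. If
$\partial_V(W)\neq0$, use $W+K$, whose boundary has dimension at most
$|\partial_V(W)|+|V|\leq(1+|V|)|\partial_V(W)|$. If $\partial_V(W)=0$,
the algebra generated by $V$ embeds in $W$ by $c\mapsto cw$, for any
nonzero $w\in W$, so it is a subframe with zero boundary. Note also
that a finite dimensional subdomain $B$, which our convention excludes,
is trivially amenable: take $W=B$.
\end{Remrk}

A domain $B$ is \textit{right Ore} if $aB\cap bB\neq0$ for all nonzero
$a,b\in B$. It then has a division algebra of right fractions $D$.
Every embedding of $B$ in a division algebra extends to $D$, and for
every subspace $Z$ of $D$ there is a common denominator, that is, a
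nonzero $s\in B$ with $Zs\subset B$ (see \cite[Section 2.1]{mcconnell}).

Part (i) of the next lemma is the argument of \cite[Lemma 2.1]{elek},
and part (ii) is due to Jategaonkar \cite{jategaonkar}.

\begin{Lem}\label{nonore}
Let $a,b$ be nonzero elements of a domain $A$ with $aA\cap bA=0$.
\begin{itemize}
\item[(i)] For $U=K+Ka+Kb$ we have $I_*(n;A,U)\geq n$ for all $n$. In
particular, amenable domains are right Ore.
\item[(ii)] The elements $a,b$ generate a free algebra of rank $2$.
\end{itemize}
\end{Lem}

\begin{proof}
(i) The space $UW$ contains $aW\oplus bW$, which has dimension $2|W|$.

(ii) Suppose that $f=c+xg+yh\in K\langle x,y\rangle$, with $c\in K$, is
a nonzero polynomial of least degree such that $f(a,b)=0$. Multiplying
on the right by $b$ gives
$$
a\,g(a,b)\,b=-b\,\bigl(c+h(a,b)\,b\bigr)\in aA\cap bA=0 .
$$
Hence $g(a,b)=0$, and $g=0$ by minimality. Symmetrically $h=0$. Then
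$c=0$ too, a contradiction.
\end{proof}

\section{Ring-theoretic constructions}

\subsection{Generic maps}

\begin{Lem}\label{generic}
Let $W$ and $Y$ be $K$-vector spaces, with $W$ finite dimensional, and
let $H$ be a $K$-vector space of linear maps $W\to Y$. Suppose that
$Hw:=\{\psi(w):\psi\in H\}$ is infinite dimensional for every nonzero
$w\in W$. Then $H$ contains an injective map.
\end{Lem}

\begin{proof}
Let $K$ be infinite, as it is in \cite{dadderio}. Take $\varphi\in H$
of maximal rank $r$, and let $\varphi(w_1),\dots,\varphi(w_r)$ be a
basis of its image. Suppose that $\varphi(w)=0$ with $w\neq0$, and
choose $\psi\in H$ with $\psi(w)\notin\varphi(W)$. The $r+1$ vectors
$$
\psi(w),\quad (\varphi+t\psi)(w_1),\quad\dots,\quad(\varphi+t\psi)(w_r)
$$
of $\varphi(W)+\psi(W)$ are independent for $t=0$. So some minor of
order $r+1$ of their coordinate matrix is a nonzero polynomial in $t$,
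and they are independent for some nonzero $t\in K$ as well. They all
lie in the image of $\varphi+t\psi$, because
$\psi(w)=(\varphi+t\psi)(t^{-1}w)$. This contradicts the maximality of
$r$.

If $K$ has $q<\infty$ elements, we count instead. Choose a finite
dimensional $H_0\subset H$ with $|H_0w|\geq|W|$ for each of the
$q^{|W|}-1$ nonzero $w\in W$. Each such $w$ is killed by a proportion
at most $q^{-|W|}$ of the maps in $H_0$, so some map kills none of
them.
\end{proof}

\subsection{Subdomains}

We can now prove the main theorem.

\begin{proof}[Proof of Theorem \ref{monotone}]
(i) Subspaces of $B$ are subspaces of $A$, so
$I_*(n;A,V)\leq I_*(n;B,V)$. For the converse, let $W$ be a subspace of
$A$, and let $D\subset E$ be the division algebras of right fractions
of $B$ and $A$.

View $E$ as a left vector space over $D$, and let $H$ consist of the
restrictions to $W$ of the $D$-linear maps $E\to D$. Since $K$ is
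central, $H$ is a $K$-vector space of $K$-linear maps. Every nonzero
$w\in W$ belongs to a $D$-basis of $E$, so $Hw=D$, which is infinite
dimensional over $K$. By Lemma \ref{generic}, some $D$-linear map
$\varphi:E\to D$ is injective on $W$.

Choose a nonzero $s\in B$ with $Z:=\varphi(W)s\subset B$. Since
$V\subset D$, we have $VZ=\varphi(VW)s$. Therefore
$$
|Z|=|W|\qquad\text{and}\qquad |VZ|\leq|VW|,
$$
which proves $I_*(n;B,V)\leq I_*(n;A,V)$.

(ii) Let $V$ measure the profile of $B$. If $A$ is right Ore, then
$I_*(B,V)=I_*(A,V)\preceq I_*(A)$ by (i). Otherwise Lemma
\ref{nonore}(i) gives a subframe $U$ of $A$ with
$$
I_*(n;B,V)\leq|V|\,n\leq|V|\,I_*(n;A,U)\quad\text{for all } n,
$$
and again $I_*(B)\preceq I_*(A)$.
\end{proof}

\subsection{Subadditivity}

\begin{proof}[Proof of Theorem \ref{subadditive}]
Let $W_1,W_2\subset A$ have dimensions $m,n$ and minimal boundaries.
On the external direct sum $W_1\oplus W_2$ consider the maps
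$$
(x,y)\mapsto xa+yb,\qquad a,b\in A.
$$
Their values at $(x,y)\neq(0,0)$ form the nonzero right ideal $xA+yA$,
which is infinite dimensional. By Lemma \ref{generic} one of these maps
is injective. Its image $Z=W_1a+W_2b$ has dimension $m+n$, and
$|VZ|\leq|VW_1|+|VW_2|$. This is the required inequality.

Finally, a prime algebra acts faithfully on each nonzero right ideal.
So if the algebra is infinite dimensional, these right ideals are too.
\end{proof}

\subsection{Amenable domains}

\begin{proof}[Proof of Theorem \ref{amenable}]
By Lemma \ref{nonore}(i), $A$ and all its amenable subdomains are right
Ore. Conversely, if a subdomain $B$ is right Ore, then
$I_*(B,V)=I_*(A,V)$ for all subframes $V$ of $B$ by Theorem
\ref{monotone}(i), so $B$ is amenable.

If (a) holds, every subdomain is right Ore by Lemma \ref{nonore}(ii).
The previous paragraph then gives (b) and (c).

If (a) fails, let $B\subset A$ be freely generated by $a,b$. Then
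$aB\cap bB=0$, so $I_*(n;B,U)\geq n$ for $U=K+Ka+Kb$, and (c) fails.
If (b) held, there would be a $c>0$ with $I_*(n;A,U)\geq cn$ for all
large $n$. But $A$ is amenable, so $I_*(m;A,U)<cm$ for some $m\geq1$.
Theorem \ref{subadditive} then gives $I_*(km;A,U)<ckm$ for all
$k\geq1$. Hence (b) fails too.
\end{proof}

\subsection{Localizations and graded algebras}

For completeness we recall why Theorems 0.0.1 and 0.0.2 of
\cite{dadderio} hold. These arguments come from
\cite[Sections 2.2 and 2.7]{dadderio} and \cite{zhang}, and were not
used above.

Let $Q=A\Omega^{-1}$, where $\Omega$ is a right Ore set of regular
elements of an algebra $A$. Every subspace $W$ of $Q$ has a right
multiple $Ws\subset A$ with $s\in\Omega$, so $I_*(Q,V)=I_*(A,V)$ for
all subframes $V$ of $A$. Given a subframe $U$ of $Q$, choose
$s\in\Omega$ with $Us\subset A$ and put $V=K+Us$. Then
$U(sW)\subset VW$ for every subspace $W$ of $A$, so
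$I_*(Q,U)\leq I_*(A,V)$. Hence if one of $A$ and $Q$ has an
isoperimetric profile, then so does the other, and
$I_*(A)\sim I_*(Q)$.

Let $A=\bigcup_{i\geq0}A_i$ be a filtered algebra, with $1\in A_0$ and
$A_{-1}=0$. To a subspace $W$ attach
$\gr(W)=\bigoplus_i(W\cap A_i)/(W\cap A_{i-1})\subset\gr(A)$. Then
$|\gr(W)|=|W|$ and $\gr(V)\gr(W)\subset\gr(VW)$, so
$I_*(\gr(A),\gr(V))\leq I_*(A,V)$. Every subframe of $\gr(A)$ lies in
some $\gr(V)$. Hence $I_*(\gr(A))\preceq I_*(A)$ whenever both profiles
exist.

\end{document}
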